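\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introcrit}{Theorem \ref{criterion}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\im}{im}

\title{A short proof that thin regions of Khovanov homology have only $\Z_2$ torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandler, Lowrance, Sazdanovi\'c and Summers showed that Khovanov homology has only $\Z_2$ torsion in a range of homological gradings where it is thin, provided three conditions hold at the start of the range. In this paper, we give a short, self-contained proof that treats all primes at once and uses no spectral sequences. We show that multiplication by $2$ factors through a torsion-free group, namely a homology group of a subquotient of the reduced Bar-Natan complex. Two of the three conditions turn out to be unnecessary.
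\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification:} 57K10, 57K18.

\section{Introduction}

Khovanov \cite{Kh1} assigned to each oriented link $L$ finitely generated abelian groups $H^{i,j}(L)$ whose ranks determine the Jones polynomial. Their torsion is invisible to that polynomial, and it is natural to ask which orders can occur. We write $\Z_p=\Z/p\Z$, and we say that a group has \textit{only $\Z_2$ torsion} if its torsion subgroup is annihilated by $2$.

Shumakovitch \cite{Sh1,Sh2} proved that there is only $\Z_2$ torsion when the homology over every $\Z_p$ lies on the same two adjacent diagonals. Chandler, Lowrance, Sazdanovi\'c and Summers \cite{CLSS} localized this result. In their terminology, $H(L)$ is \textit{thin over $[i_1,i_2]$} if, for some integer $s$,
\begin{equation}\label{thin}
H^{i,j}(L;\Z_p)=0\quad\text{whenever $p$ is prime, $i_1\le i\le i_2$ and $2i-j\neq s\pm1$.}
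\end{equation}
Our purpose is to give a simpler proof of their main theorem \cite[Theorem 4.7]{CLSS}.

\begin{intromain}[Chandler--Lowrance--Sazdanovi\'c--Summers]
Let $L$ be a link for which
\begin{enumerate}
\item $H(L)$ is thin over $[i_1,i_2]$, on the diagonals $2i-j=s\pm1$,
\item $H^{i_1,*}(L;\Q)$ and $H^{i_1,*}(L;\Z_p)$ have equal dimension for every odd prime $p$,
\item $H^{i_1,*}(L)$ has no torsion, and
\item $H^{i_1-1,j}(L)=0$ for all $j\le 2i_1-s-3$.
\end{enumerate}
Then $H^{i,*}(L)$ has only $\Z_2$ torsion for $i_1\le i\le i_2$.
\end{intromain}

The proof in \cite{CLSS} compares ranks of differentials in the Lee, Turner and Bockstein spectral sequences, with one induction along the thin region for odd torsion and another for even torsion. It also needs the gradings of the classes that survive the Lee and Turner spectral sequences, the acyclicity of Shumakovitch's operator $\nu^*$, and his identity relating $\nu^*$ to the Bockstein and Turner differentials. None of these appears below. We deduce the theorem from a criterion about a single bigrading, which shows that conditions (2) and (4) can be dropped.

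\begin{introcrit}
Fix $(i,j)$. Suppose that $H^{i-1,j-4r}(L)=0$ and $H^{i,j+4r}(L;\Z_p)=0$ for all $r\ge1$ and all primes $p$. Then $H^{i,j}(L)$ has only $\Z_2$ torsion.
\end{introcrit}

The argument rests on two known facts about the reduced version of Bar-Natan's complex \cite{BN}, and we prove both from the definitions. The first, Lemma \ref{cone}, recovers the Khovanov complex from it. That this is possible goes back to Naot \cite{Naot}, and the form we use is a chain-level version of Sch\"utz's result that the connecting map relating reduced and unreduced homology is, up to sign, twice the first Bar-Natan differential \cite[Lemma 5.6]{Sc1}. The second, Lemma \ref{free}, says that its homology is torsion-free. This is a variant of Lee's theorem \cite{Lee}; see \cite{Tu1,MTV} and \cite[Section 3]{Sc1}. The proof by colorings is due to Wehrli \cite{We} and to Bar-Natan and Morrison \cite{BM}.

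The closest earlier work is that of Sch\"utz. He remarks that his lemma can be used to recover Shumakovitch's theorem on $\Z_{2^k}$ torsion \cite[Remark 5.7]{Sc1}. He also uses it to show that there is only $\Z_2$ torsion whenever the first two pages of the reduced integral Bar-Natan spectral sequence are free \cite[Proposition 3.1]{Sc2}. These statements assume control of the reduced theory in all gradings, whereas \eqref{thin} concerns the unreduced theory in a few gradings. What we add is the observation that vanishing of unreduced homology passes directly to two-step subquotients of the reduced Bar-Natan complex, together with the truncation argument that proves Theorem \ref{criterion}. As a result, we never have to determine any reduced homology group.

Section \ref{construction} constructs the complexes, and Section \ref{tools} proves the two known facts. The main theorem is proved in Section \ref{result}. Section \ref{application} revisits the application to $3$-braids given in \cite{CLSS}.

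\section{A construction of the Khovanov and Bar-Natan complexes}\label{construction}

Let $D$ be a diagram of $L$ with $n_+$ positive and $n_-$ negative crossings. A vertex $I$ of the cube $\{0,1\}^{n_++n_-}$ specifies a smoothing of each crossing, and hence a collection of circles $D(I)$. We write $|I|$ for the number of $1$'s in $I$ and $|D(I)|$ for the number of circles. Cutting both strands at every crossing divides $D$ into \textit{segments}; a component without crossings is one segment. We mark one segment and call it $*$.

Let $R$ be a commutative ring and let $h\in R$. Take a variable $X_e$ for each segment $e$, and put
\[
S=R[X_e]/(X_e^2-hX_e),\qquad
S_I=S/(X_e-X_{e'} \mid e,e' \text{ lie on the same circle of } D(I)).
\]
Along an edge $I\to J$ of the cube, either two circles merge or one circle splits. To this edge we assign the $S$-linear map $S_I\to S_J$ given by
\begin{equation}\label{edge}
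1\mapsto 1\quad\text{for a merge},\qquad 1\mapsto X_a+X_b-h\quad\text{for a split},
\end{equation}
where the segments $a$ and $b$ lie one on each of the two new circles. The second map is well defined because $(X_a-X_b)(X_a+X_b-h)=0$. With the usual edge signs, these maps make $\bigoplus_I S_I$ a complex $C(R,h)$ of $S$-modules. It is the standard complex associated to the Frobenius algebra $R[X]/(X^2-hX)$ \cite{BN,Kh2}. Its \textit{reduced} version is $\rC(R,h)=C(R,h)/X_*C(R,h)$.

The ring $S_I$ has one variable for each circle, and the square-free monomials form an $R$-basis. A monomial of degree $m$ has homological grading $i=|I|-n_-$ and polynomial grading
\[
j=|D(I)|+|I|-2m+n_+-2n_-.
\]
All of these $j$ have the same parity, and we consider only polynomial gradings of that parity. The \textit{Khovanov complex} is $C=C(\Z,0)$, and $H^{i,j}(L;R)=H^i(C^{*,j}\otimes R)$. Coefficients are $\Z$ when omitted.

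Let $\rC$ be the bigraded free abelian group on the square-free monomials that do not involve the marked circle. In the monomial basis, the only terms of the differential that involve $h$ are $X_aX_b\mapsto hX_a$ in a merge and $1\mapsto -h$ in a split. Therefore
\[
\rC(R,h)=(\rC\otimes R,\ \partial+h\theta),
\]
where $\partial$ and $\theta$ are endomorphisms of $\rC$, independent of $R$ and $h$, of bidegrees $(1,0)$ and $(1,2)$. The \textit{reduced Bar-Natan complex} is
\[
B=\rC(\Z,1)=(\rC,\ \partial+\theta).
\]
Sorting the equation $(\partial+\theta)^2=0$ by degree gives $\partial^2=0$ and $\partial\theta=-\theta\partial$.

\section{Computational tools}\label{tools}

For a complex $M$ of finitely generated free abelian groups, the universal coefficient theorem gives
\begin{equation}\label{uct}
H^i(M;\Z_p)=0\text{ for all primes $p$}\quad\Longleftrightarrow\quad H^i(M)=0\text{ and $H^{i+1}(M)$ is torsion-free.}
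\end{equation}
Apart from this and the long exact sequence in homology, we need only the following two lemmas.

\subsection{The Khovanov complex as a mapping cone}

The factor of $2$ in the main theorem comes from completing a square.

\begin{lem}[Naot, Sch\"utz]\label{cone}
The complex $C^{*,j}$ is isomorphic to $\rC^{*,j}\oplus\rC^{*,j+2}$ with the differential
\[
(u,v)\mapsto(\partial u,\ \partial v+2\theta u).
\]
\end{lem}

\begin{proof}
Let $R=\Z[t]/(t^2)$, and write $Y_e$ for the variables of $\rC(R,2t)$. Since $(Y_e-t)^2=Y_e^2-2tY_e$, the substitution $X_e\mapsto Y_e-t$ defines a ring isomorphism
\[
\Z[X_e]/(X_e^2)\longrightarrow R[Y_e]/(Y_e^2-2tY_e,\ Y_*),
\]
with inverse $t\mapsto -X_*$, $Y_e\mapsto X_e-X_*$. It takes $X_e-X_{e'}$ to $Y_e-Y_{e'}$, and it takes $X_a+X_b$ to $Y_a+Y_b-2t$. By \eqref{edge}, it therefore identifies $C$ with
\[
\rC(R,2t)=(\rC\oplus t\rC,\ \partial+2t\theta).
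\]
The substitution preserves the degree of homogeneous polynomials when $t$ has degree one, so $C^{*,j}$ corresponds to $\rC^{*,j}\oplus t\rC^{*,j+2}$.
\end{proof}

\subsection{Bar-Natan homology}

When $h=1$ the variables are idempotent, and they split the complex into very simple pieces.

\begin{lem}[Lee, Turner, Mackaay--Turner--Vaz]\label{free}
The homology of $B$ is torsion-free.
\end{lem}

\begin{proof}
The ring $\Z[X_e]/(X_e^2-X_e,\ X_*)$ is a product of copies of $\Z$, one for each coloring $\kappa$ of the segments by $0$ and $1$ with $\kappa(*)=0$. As $B$ is a complex of modules over this ring, it is the direct sum of the complexes $B_\kappa$ obtained by setting $X_e=\kappa(e)$.

At a vertex $I$, the complex $B_\kappa$ has a copy of $\Z$ if the smoothing of each crossing joins only segments of equal color, and has $0$ otherwise. This is a separate condition on each coordinate of $I$, so the vertices that satisfy it, if there are any, form a face of the cube. Within this face a merge acts by $1$. A split acts by $\kappa(a)+\kappa(b)-1=\pm1$, because $a$ and $b$ lie on one circle before the split and so have the same color. If the face has positive dimension, then its edges in any one direction exhibit $B_\kappa$ as the mapping cone of an isomorphism, and $B_\kappa$ is acyclic. Otherwise $B_\kappa$ is $0$ or a single copy of $\Z$.
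\end{proof}

\section{The main result}\label{result}

The groups $F_j=\bigoplus_{k\ge j}\rC^{*,k}$ are subcomplexes of $B$. We take this filtration two steps at a time and set
\[
K_j=F_j/F_{j+4}.
\]
Thus $K_j$ is $\rC^{*,j}\oplus\rC^{*,j+2}$ with the differential $(u,v)\mapsto(\partial u,\ \partial v+\theta u)$. By Lemma \ref{cone}, it differs from $C^{*,j}$ only in having $\theta$ in place of $2\theta$. This has two consequences.

\begin{lem}\label{compare}
Let $R$ be $\Z$ or $\Z_p$. For every bigrading $(i,j)$:
\begin{enumerate}
\item multiplication by $2$ on $H^{i,j}(L)$ factors through $H^i(K_j)$;
\item if $H^{i,j}(L;R)=0$, then $H^i(K_j;R)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The formulas $(u,v)\mapsto(2u,v)$ and $(u,v)\mapsto(u,2v)$ define chain maps $C^{*,j}\to K_j$ and $K_j\to C^{*,j}$, respectively. Their composite is multiplication by $2$.

(2) Let $\rH$ be the homology of $(\rC\otimes R,\partial)$. Each of $M=C^{*,j}$ and $M=K_j$ has the subcomplex $\rC^{*,j+2}$ with quotient $\rC^{*,j}$. This gives an exact sequence
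\[
\rH^{i-1,j}\xrightarrow{\ c\theta_*\ }\rH^{i,j+2}\longrightarrow H^i(M;R)\longrightarrow\rH^{i,j}\xrightarrow{\ c\theta_*\ }\rH^{i+1,j+2},
\]
with $c=2$ for $C^{*,j}$ and $c=1$ for $K_j$. The middle group vanishes exactly when the first map is surjective and the last is injective. If this holds for $c=2$, then it holds for $c=1$, because $\im(2\theta_*)\subseteq\im(\theta_*)$ and $\ker(\theta_*)\subseteq\ker(2\theta_*)$.
\end{proof}

By part (1), it is enough to know that $H^i(K_j)$ is torsion-free. We obtain this from Lemma \ref{free}, using part (2) to discard the portions of $B$ below and above $K_j$.

\begin{thm}\label{criterion}
Fix $(i,j)$. Suppose that $H^{i-1,j-4r}(L)=0$ and $H^{i,j+4r}(L;\Z_p)=0$ for all $r\ge1$ and all primes $p$. Then $H^{i,j}(L)$ has only $\Z_2$ torsion.
\end{thm}

\begin{proof}
The complexes $B/F_j$ and $F_{j+4}$ have finite filtrations whose successive quotients are the free complexes $K_{j-4},K_{j-8},\dots$ and $K_{j+4},K_{j+8},\dots$, respectively. Vanishing of homology in a given degree is preserved by extensions, so Lemma \ref{compare}(2) gives
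\[
H^{i-1}(B/F_j)=0\qquad\text{and}\qquad H^i(F_{j+4};\Z_p)=0\ \text{ for all primes $p$.}
\]
By the first equation, $H^i(F_j)$ injects into $H^i(B)$, so it is torsion-free by Lemma \ref{free}. By the second equation and \eqref{uct}, $H^i(F_{j+4})=0$ and $H^{i+1}(F_{j+4})$ is torsion-free. The exact sequence
\[
0\longrightarrow H^i(F_j)\longrightarrow H^i(K_j)\longrightarrow H^{i+1}(F_{j+4})
\]
now shows that $H^i(K_j)$ is torsion-free. Hence every torsion element $x\in H^{i,j}(L)$ maps to zero in $H^i(K_j)$, and $2x=0$ by Lemma \ref{compare}(1).
\end{proof}

Call a homological grading $i$ \textit{narrow} if there is an integer $k_i$ such that $H^{i,j}(L;\Z_p)=0$ for all primes $p$ and all $j\neq k_i\pm1$.

\begin{cor}\label{narrow}
If $i-1$ and $i$ are both narrow, then $H^{i,*}(L)$ has only $\Z_2$ torsion.
\end{cor}

\begin{proof}
Suppose that $H^{i,j}(L)$ has nonzero torsion. Applying \eqref{uct} to $C^{*,j}$ in degrees $i-1$ and $i$ shows that $|j-k_{i-1}|=|j-k_i|=1$. For $r\ge1$ we then have $j-4r<k_{i-1}-1$ and $j+4r>k_i+1$, so $H^{i-1,j-4r}(L;\Z_p)$ and $H^{i,j+4r}(L;\Z_p)$ vanish for all $p$. By \eqref{uct}, $H^{i-1,j-4r}(L)$ vanishes as well, and Theorem \ref{criterion} applies.
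\end{proof}

The main theorem is now immediate.

\begin{thm}[Chandler--Lowrance--Sazdanovi\'c--Summers]\label{main}
Let $L$ be a link for which
\begin{enumerate}
\item $H(L)$ is thin over $[i_1,i_2]$, on the diagonals $2i-j=s\pm1$,
\item $H^{i_1,*}(L;\Q)$ and $H^{i_1,*}(L;\Z_p)$ have equal dimension for every odd prime $p$,
\item $H^{i_1,*}(L)$ has no torsion, and
\item $H^{i_1-1,j}(L)=0$ for all $j\le 2i_1-s-3$.
\end{enumerate}
Then $H^{i,*}(L)$ has only $\Z_2$ torsion for $i_1\le i\le i_2$. Equivalently, $\bigoplus_{i=i_1}^{i_2}H^{i,*}(L)$ is a direct sum of copies of $\Z$ and $\Z_2$.
\end{thm}

\begin{proof}
By (1), every $i\in[i_1,i_2]$ is narrow, with $k_i=2i-s$. Corollary \ref{narrow} covers $i_1<i\le i_2$, and (3) covers $i=i_1$.
\end{proof}

\begin{rem}
Only conditions (1) and (3) were used. Conditions (1) and (4) also suffice, since together they give the hypotheses of Theorem \ref{criterion} in both bigradings $(i_1,2i_1-s\pm1)$.
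\end{rem}

\section{An application to 3-braids}\label{application}

Przytycki and Sazdanovi\'c \cite{PS} conjectured that every closed $3$-braid has only $\Z_2$ torsion. In \cite{CLSS}, Theorem \ref{main} was used to confirm this for the torus links $T(3,q)$ and the closures of odd powers of the half twist $\Delta=\sigma_1\sigma_2\sigma_1$, by dividing the homology into thin regions and inspecting the start of each. Corollary \ref{narrow} allows the diagonals to change from one grading to the next, so no such division is needed.

We quote the following from the computations over fields tabulated in \cite[Section 5]{CLSS}, which build on those of Turner \cite{Tu2} and Benheddi \cite{Be}. For these links every homological grading is narrow, with one exception $i_0$ when $L=T(3,3n)$. In that grading, $\dim H^{i_0,*}(L;\Z_p)=\dim H^{i_0,*}(L;\Q)$ for every prime $p$. Both statements are unaffected by mirroring, which over a field negates the two gradings.

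\begin{cor}[{\cite[Theorem 5.5]{CLSS}}]
If $L$ is $T(3,q)$ or the closure of $\Delta^{2n+1}$, then $H(L)$ has only $\Z_2$ torsion.
\end{cor}

\begin{proof}
If there is an exceptional grading $i_0$, then the equality of dimensions and the universal coefficient theorem show that $H^{i_0,*}(L)$ and $H^{i_0+1,*}(L)$ are torsion-free. Corollary \ref{narrow} applies in every other grading.
\end{proof}

Other closed $3$-braids can have torsion in gradings that are not narrow, so this argument does not cover them. The remaining cases of the conjecture were proved by Kelom\"aki \cite{Ke} and Sch\"utz \cite{Sc2}.

\end{document}
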